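# Ruijsenaars' operators as commuting transfer matrices: a proof by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa showed that the traces of the antisymmetrically fused factorized L-operator are Ruijsenaars' elliptic difference operators, and that they commute. We give a short self-contained proof, for every rank and every complex coupling. The fused L-operator is shown to obey the same interpolation rule as the unfused one, so that its trace is a ratio of two elliptic Vandermonde determinants. The same rule gives the commutativity through one explicit exchange operator. The Yang–Baxter equation, the vertex–face correspondence and Hasegawa's determinant identity are not used.

## 1. Introduction

In [R], Ruijsenaars found a commuting family of difference operators with elliptic coefficients. Its trigonometric limit is Macdonald's family of type A [M]. Hasegawa [H] then connected the family with Baxter's commuting transfer matrices [B]. He took a factorized L-operator for Belavin's R-matrix, fused it in the $d$-th exterior power, and proved that the trace is the $d$-th Ruijsenaars operator times an explicit scalar. This formula and the commutativity of the traces form his Main Theorem [H, Theorem 2].

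That proof passes through the face model. It uses the vertex–face correspondence and the fusion of both the R-matrix and the face weights. It ends with an $\hbar$-deformation of Frobenius' determinant, evaluated by induction on its size. Felder and Varchenko [FV] gave a parallel construction inside the face model. It also uses fusion, and it covers integer coupling, with the scalar left undetermined for $d>1$.

The statement of the theorem, however, involves no R-matrix. One may therefore ask whether it can be read directly from the definition of the L-operator. It can, because of the following observation. The L-operator prescribes the values of a theta function at the $n$ points $u/n-\lambda_k$. Fusion lowers $u$ by $\hbar$ at each step, and a shift operator adds $\hbar\bar\epsilon_k$ to $\lambda$. *Together, these two changes move the $k$-th point and fix all the others.* An antisymmetric product never uses the same point twice, so it can be computed as if its factors commuted.

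Section 2 recalls the L-operator and records this observation. In Section 3 we compute the fused L-operator (Proposition 1) and construct an operator that exchanges two fused L-operators (Proposition 2). The theorem is stated and proved in Section 4. Section 5 compares the argument with earlier work and credits the ideas it borrows. The Appendix proves the classical facts on theta functions that we use. Otherwise we need only linear algebra and the finite-dimensional representations of $sl_2$.

## 2. Review of the factorized L-operator

Fix $n\ge2$ and $\tau,\hbar,c\in\mathbf C$, with $\operatorname{Im}\tau>0$ and $\hbar\notin\Lambda:=\mathbf Z+\mathbf Z\tau$. Put $\gamma:=c\hbar/n$ and $\mathbf e(y):=\exp(2\pi\sqrt{-1}\,y)$. As in [H], let

$$
\theta(y):=\sum_{\mu\in\frac12+\mathbf Z}\mathbf e\Big(\mu\big(y+\tfrac12\big)+\frac{\mu^2\tau}{2}\Big),\qquad
\theta_j(y):=\sum_{\mu\in\frac n2-j+n\mathbf Z}\mathbf e\Big(\mu\big(y+\tfrac12\big)+\frac{\mu^2\tau}{2n}\Big)
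$$

for $j=1,\dots,n$. The function $\theta$ is odd, its zeros are simple and form $\Lambda$, and

$$
\theta(y+1)=-\theta(y),\qquad \theta(y+\tau)=-\mathbf e(-y-\tau/2)\,\theta(y).
$$

For $s\in\mathbf C$, let $\Theta_s$ be the space of entire functions with

$$
f(y+1)=(-1)^nf(y),\qquad f(y+\tau)=(-1)^n\,\mathbf e(s-ny-n\tau/2)\,f(y).
$$

For $y\in\mathbf C^n$, let $\Phi(y)$ be the matrix with entry $\theta_j(y_k)$ in row $k$ and column $j$. The next lemma is classical and is proved in the Appendix.

**Lemma 1.** *The functions $\theta_j(y-s/n)$, $j=1,\dots,n$, form a basis of $\Theta_s$. There is a constant $C\neq0$ such that*

$$
\det\Phi(y)=C\,\theta(y_1+\dots+y_n)\prod_{j<k}\theta(y_k-y_j).\tag{1}
$$

We use the following notation. A scalar added to a tuple is added to each entry. A subset $K\subset\{1,\dots,n\}$ is listed in increasing order, $y_K$ is the corresponding subtuple of $y$, and $\epsilon_K\in\mathbf C^n$ is the indicator vector of $K$. For a tuple of indices $I=(i_1,\dots,i_d)$ put

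$$
\theta_I(y_1,\dots,y_d):=\det\big[\theta_{i_a}(y_b)\big]_{a,b=1}^d .
$$

Thus $[\theta_I(y_K)]_{K,I}$ is the matrix $\wedge^d\Phi(y)$ of $d\times d$ minors. By the Cauchy–Binet formula, $\wedge^d$ respects products and inverses.

Let $\mathbf h^*:=\{\lambda\in\mathbf C^n\mid\sum_k\lambda_k=0\}$, and let $\mathcal O$ be the field of meromorphic functions on $\mathbf h^*$. Put

$$
\bar\epsilon_K:=\epsilon_K-\frac{|K|}n,\qquad (T_Kf)(\lambda):=f(\lambda+\hbar\bar\epsilon_K),\qquad T_k:=T_{\{k\}},
$$

so that $T_K=\prod_{k\in K}T_k$. In the notation of [H], $\lambda_k=\langle\lambda,\bar\epsilon_k\rangle$. The interpolation points are the entries of

$$
z(u):=\frac un-\lambda .
$$

Their sum is $u$, so $\Phi(z(u))$ is invertible over $\mathcal O$ when $u\notin\Lambda$. Spectral parameters are always taken generic, and identities extend meromorphically.

The factorized L-operator of [H] is the matrix of difference operators

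$$
L(c|u)^i_j:=\sum_{k=1}^n\big(\Phi(z(u))^{-1}\big)_{ik}\;\theta_j\big(z_k(u)+\gamma\big)\,T_k .
$$

(The constant normalizing the intertwining vectors in [H] cancels here.) Equivalently, it is defined by the *interpolation rule*

$$
\sum_{i=1}^n\theta_i\big(z_k(u)\big)\,L(c|u)^i_j=\theta_j\big(z_k(u)+\gamma\big)\,T_k\qquad(k=1,\dots,n).\tag{2}
$$

For any subset $A$ we have

$$
\frac{u-|A|\hbar}{n}-(\lambda+\hbar\bar\epsilon_A)=z(u)-\hbar\epsilon_A .
$$

This is the observation made in the Introduction. As an identity of operators, it says that for any entire function $g$ on $\mathbf C^n$,

$$
T_A\circ g\big(z(u-|A|\hbar)\big)=g\big(z(u)-\hbar\epsilon_A\big)\circ T_A .\tag{3}
$$

## 3. Fusion procedure

### 3.1. Antisymmetric case

For $d$-element subsets $I,J$, the matrix element of the fused L-operator is defined in [H, §3.2] by

$$
L(c|1^d_u)^I_J:=\sum_{\sigma\in S(d)}\operatorname{sgn}(\sigma)\,
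L(c|u)^{i_{\sigma(1)}}_{j_1}\,L(c|u-\hbar)^{i_{\sigma(2)}}_{j_2}\cdots L(c|u-(d-1)\hbar)^{i_{\sigma(d)}}_{j_d}.\tag{4}
$$

It satisfies (2) with subsets in place of indices.

**Proposition 1.** *Put $z=z(u)$. For all $d$-element subsets $J,K$,*

$$
\sum_{|I|=d}\theta_I(z_K)\,L(c|1^d_u)^I_J=\theta_J(z_K+\gamma)\,T_K .\tag{5}
$$

**Proof.** Let $k\notin A$ and $u'=u-|A|\hbar$. The $k$-th entry of $z-\hbar\epsilon_A$ is $z_k$. Applying (3), then (2), then (3) again, we get

$$
\sum_i\theta_i(z_k)\,T_A\,L(c|u')^i_j
=T_A\sum_i\theta_i\big(z_k(u')\big)L(c|u')^i_j
=T_A\,\theta_j\big(z_k(u')+\gamma\big)T_k
=\theta_j(z_k+\gamma)\,T_AT_k .
$$

Now let $k_1,\dots,k_d$ be the elements of $K$ in any order. Use this identity to sum over $i_1$ with $A=\emptyset$, then over $i_2$ with $A=\{k_1\}$, and so on. The result is

$$
\sum_{i_1,\dots,i_d}\Big(\prod_{a=1}^d\theta_{i_a}(z_{k_a})\Big)\,
L(c|u)^{i_1}_{j_1}\cdots L(c|u-(d-1)\hbar)^{i_d}_{j_d}
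=\Big(\prod_{a=1}^d\theta_{j_a}(z_{k_a}+\gamma)\Big)\,T_K .
$$

Antisymmetrize in $k_1,\dots,k_d$. The two products become $\theta_{(i_1,\dots,i_d)}(z_K)$ and $\theta_J(z_K+\gamma)$. The first is alternating in $i_1,\dots,i_d$, so grouping the terms by the set $I=\{i_1,\dots,i_d\}$ gives (5). ∎

### 3.2. Products of two fused L-operators

Fix a generic $w\in\mathbf C$, and write $z=z(w)$ for the rest of Section 3. For $1\le d,e\le n$, let $\mathcal F_{d,e}$ be the space of entire functions $F(x_1,\dots,x_d;y_1,\dots,y_e)$ that

- are alternating in the $x$'s and alternating in the $y$'s;
- lie in $\Theta_{e\hbar}$ in each $x_i$, and in $\Theta_0$ in each $y_j$.

By Lemma 1, a basis is given by

$$
\psi_{IJ}(x;y):=\theta_I(x-e\hbar/n)\,\theta_J(y),\qquad |I|=d,\quad |J|=e .
$$

We write elements of $\mathcal F_{d,e}\otimes\mathcal O$ as $G(x;y\,|\,\lambda)$. The matrix

$$
\mathcal L_{d,e}:=L(c|1^d_{w-e\hbar})\otimes L(c|1^e_{w-d\hbar})
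$$

acts on this space by

$$
\psi_{I'J'}\otimes f\ \longmapsto\ \sum_{I,J}\psi_{IJ}\otimes L(c|1^d_{w-e\hbar})^I_{I'}\,L(c|1^e_{w-d\hbar})^J_{J'}\,f .
$$

Its interpolation points are

$$
p_{A,B}:=\big(z_A\,;\,(z-\hbar\epsilon_A)_B\big),\qquad |A|=d,\quad |B|=e .
$$

**Lemma 2.** *For generic $\lambda$, an element of $\mathcal F_{d,e}$ is determined by its values at the points $p_{A,B}$. Moreover,*

$$
(\mathcal L_{d,e}G)(p_{A,B}\,|\,\lambda)=G(p_{A,B}+\gamma\,|\,\lambda+\hbar\bar\epsilon_A+\hbar\bar\epsilon_B),\tag{6}
$$

*where $p_{A,B}$ is computed at $\lambda$ on both sides.*

**Proof.** By (1), the matrices $\Phi(z-\hbar\epsilon_A)$ and $\Phi(z-e\hbar/n)$ are invertible for generic $\lambda$. Suppose $F$ vanishes at every $p_{A,B}$. The invertibility of $\wedge^e\Phi(z-\hbar\epsilon_A)$ gives $F(z_A;\,\cdot\,)=0$ for each $A$. The invertibility of $\wedge^d\Phi(z-e\hbar/n)$ then gives $F=0$.

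For (6), note that $z-e\hbar/n=z(w-e\hbar)$. Sum over $I$ by (5), and move the function $\theta_J$ through $T_A$ by (3). Then sum over $J$ by (5), and use (3) once more:

$$
\begin{aligned}
&\sum_{I,J}\psi_{IJ}(p_{A,B})\,L(c|1^d_{w-e\hbar})^I_{I'}\,L(c|1^e_{w-d\hbar})^J_{J'}\\
&\quad=\theta_{I'}(z_A-e\hbar/n+\gamma)\;T_A\sum_J\theta_J\big(z(w-d\hbar)_B\big)\,L(c|1^e_{w-d\hbar})^J_{J'}\\
&\quad=\theta_{I'}(z_A-e\hbar/n+\gamma)\;T_A\,\theta_{J'}\big(z(w-d\hbar)_B+\gamma\big)\,T_B\\
&\quad=\psi_{I'J'}(p_{A,B}+\gamma)\,T_AT_B .
\end{aligned}
$$

Applied to $f$, this is (6) for $G=\psi_{I'J'}\otimes f$. ∎

### 3.3. The exchange operator

Let $d>e$ and $r:=d-e$. For $F\in\mathcal F_{d,e}$ define

$$
(RF)(x_1,\dots,x_e;y_1,\dots,y_d):=
\operatorname{Alt}_y\Big[F(x_1,\dots,x_e,y_1,\dots,y_r;\,y_{r+1},\dots,y_d)
\prod_{i=1}^e\prod_{k=1}^r\frac{\theta(y_k-x_i+\hbar)}{\theta(y_k-x_i)}\Big].\tag{7}
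$$

Here $\operatorname{Alt}_y$ is the signed sum over all permutations of $y_1,\dots,y_d$. The operator $R$ does not depend on $\lambda$.

**Proposition 2.**

1. *For every $\hbar\in\mathbf C$, the operator $R$ maps $\mathcal F_{d,e}$ to $\mathcal F_{e,d}$.*
2. *For $\hbar\notin\Lambda$, we have $R\,\mathcal L_{d,e}=\mathcal L_{e,d}\,R$.*
3. *For $\hbar$ outside a discrete subset of $\mathbf C$, the operator $R$ is bijective.*

**Proof.** 1. The function $F$ is alternating and quasi-periodic in its first $d$ arguments. It therefore vanishes when $y_k-x_i\in\Lambda$ with $k\le r$, and the bracket in (7) is entire.

The quotient $\theta(t+\hbar)/\theta(t)$ has period $1$ and is multiplied by $\mathbf e(-\hbar)$ under $t\mapsto t+\tau$. So the bracket lies in $\Theta_{e\hbar+r\hbar}=\Theta_{d\hbar}$ in each $x_i$. It lies in $\Theta_{e\hbar-e\hbar}=\Theta_0$ in each $y_k$ with $k\le r$, and in $\Theta_0$ in the remaining $y_k$. Finally, $RF$ is alternating in both groups of variables.

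2. Take $\lambda$ generic, and evaluate (7) at $p_{B,A}+t$, where $|B|=e$, $|A|=d$ and $t\in\mathbf C$. The $x$'s are then $z_b+t$ for $b\in B$. The $y$'s are $z_a+t$ for $a\in A\setminus B$, and $z_a-\hbar+t$ for $a\in A\cap B$. No denominator vanishes, and the theta quotients do not depend on $t$.

If one of $y_1,\dots,y_r$ equals $z_a-\hbar+t$ with $a\in A\cap B$, the term contains the factor $\theta(0)=0$. In every other term, $y_1,\dots,y_r$ are indexed by a subset $K\subset A\setminus B$. The argument of $F$ is then $p_{B\cup K,\,A\setminus K}+t$, up to the order within each group. Hence

$$
(RF)(p_{B,A}+t)=\sum_{K\subset A\setminus B,\ |K|=r}W_K\,F(p_{B\cup K,\,A\setminus K}+t),\tag{8}
$$

with numbers $W_K$ independent of $F$ and $t$. We do not need their values.

All the points in (8) carry the same shift in (6), because $\bar\epsilon_{B\cup K}+\bar\epsilon_{A\setminus K}=\bar\epsilon_B+\bar\epsilon_A$. Put $\lambda':=\lambda+\hbar\bar\epsilon_A+\hbar\bar\epsilon_B$. Using (6), and (8) at $t=0$ and $t=\gamma$, we find

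$$
\begin{aligned}
(R\mathcal L_{d,e}G)(p_{B,A}\,|\,\lambda)
&=\sum_KW_K\,G(p_{B\cup K,\,A\setminus K}+\gamma\,|\,\lambda')\\
&=(RG)(p_{B,A}+\gamma\,|\,\lambda')
=(\mathcal L_{e,d}RG)(p_{B,A}\,|\,\lambda).
\end{aligned}
$$

By Lemma 2, these values determine both sides.

3. By the argument in part 1, $(R\psi_{IJ})(x+d\hbar/n;y)$ is entire in $(x,y,\hbar)$. It lies in the span of the functions $\theta_{J'}(x)\theta_{I'}(y)$, which do not depend on $\hbar$. So the square matrix of $R$ in the bases $\psi$ is entire in $\hbar$, and it suffices to show that it is invertible at $\hbar=0$.

At $\hbar=0$ the theta quotients equal $1$. Identify $\psi_{IJ}$ with the monomial $\xi_{i_1}\cdots\xi_{i_d}\zeta_{j_1}\cdots\zeta_{j_e}$ in the exterior algebra $\wedge(\mathbf C^n\otimes\mathbf C^2)$ on generators $\xi_i,\zeta_i$, and do likewise for $\mathcal F_{e,d}$. Apply the Laplace expansion to $\theta_I(x_1,\dots,x_e,y_1,\dots,y_r)$ along the $y$'s. It shows that $R$ sends this monomial to $r!\,e!$ times the sum of all monomials obtained by changing $r$ of its letters $\xi_i$ into $\zeta_i$, in place. Thus

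$$
R=e!\,N^r,
$$

where $N$ is the derivation with $N\xi_i=\zeta_i$ and $N\zeta_i=0$.

This $N$ is the lowering operator of $sl_2$ acting through $\mathbf C^2$. The spaces $\mathcal F_{d,e}$ and $\mathcal F_{e,d}$ are the weight spaces of weights $r$ and $-r$ in $\wedge^{d+e}(\mathbf C^n\otimes\mathbf C^2)$. In any finite-dimensional $sl_2$-module, the $r$-th power of the lowering operator maps the weight space $r$ bijectively onto the weight space $-r$ [Hu, §7.2]. ∎

## 4. The commuting family

**Main Theorem** (Hasegawa [H, Theorem 2]). *For $d=1,\dots,n$, put $M_d(c|u):=\sum_{|I|=d}L(c|1^d_u)^I_I$. Then*

$$
M_d(c|u)=\frac{\theta(u+dc\hbar/n)}{\theta(u)}\,D_d,\qquad
D_d:=\sum_{|K|=d}\Big(\prod_{s\notin K,\ t\in K}\frac{\theta(\lambda_s-\lambda_t+c\hbar/n)}{\theta(\lambda_s-\lambda_t)}\Big)T_K .\tag{9}
$$

*For all $d,e$ and all $u,v$,*

$$
[M_d(c|u),M_e(c|v)]=0.\tag{10}
$$

**Remark.** Formula (9) needs only Lemma 1 and Proposition 1. Subsections 3.2 and 3.3 serve to prove (10) without quoting Ruijsenaars' theorem.

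**Proof of (9).** Put $z=z(u)$, $\Phi=\Phi(z)$ and $\Phi'=\Phi(z+\gamma)$. Solving (5) gives

$$
L(c|1^d_u)^I_J=\sum_K(\wedge^d\Phi^{-1})_{I,K}\,(\wedge^d\Phi')_{K,J}\,T_K .
$$

Set $J=I$ and sum over $I$. By Cauchy–Binet, the coefficient of $T_K$ in $M_d(c|u)$ is the principal minor of $\Phi'\Phi^{-1}$ indexed by $K$.

The matrix $\Phi(z+\gamma\epsilon_K)\,\Phi^{-1}$ agrees with $\Phi'\Phi^{-1}$ in the rows $k\in K$, and with the identity matrix in the other rows. Its determinant is therefore this principal minor. By (1) and the oddness of $\theta$, it equals

$$
\frac{\det\Phi(z+\gamma\epsilon_K)}{\det\Phi(z)}
=\frac{\theta(u+d\gamma)}{\theta(u)}\prod_{s\notin K,\ t\in K}\frac{\theta(z_t-z_s+\gamma)}{\theta(z_t-z_s)} .
$$

Since $z_t-z_s=\lambda_s-\lambda_t$, this proves (9). ∎

**Proof of (10).** By (9), it is enough to show that $[D_d,D_e]=0$ for $d>e$. Suppose first that $R$ is bijective. Then $\mathcal L_{e,d}=R\,\mathcal L_{d,e}R^{-1}$ by Proposition 2. The entries of $R$ are constants, so they commute with difference operators, and the two matrices have the same trace:

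$$
M_d(c|w-e\hbar)\,M_e(c|w-d\hbar)=M_e(c|w-d\hbar)\,M_d(c|w-e\hbar).
$$

For generic $w$ the scalar factors in (9) are nonzero. Hence $[D_d,D_e]=0$ for all $\hbar$ outside a discrete set.

Given an exceptional value $\hbar_0$ and $f\in\mathcal O$, the number $([D_d,D_e]f)(\lambda)$ is continuous in $\hbar$ at $\hbar_0$ for generic $\lambda$. So the commutator vanishes at $\hbar_0$ as well. ∎

## 5. Relations to other approaches

### 5.1. The trace formula

Proposition 1 of [H] factorizes the fused L-operator through fused intertwining vectors, built by vertex and face fusion. Our Proposition 1 is an explicit form of that factorization, in which the fused vectors are ordinary minors of the single matrix $\Phi(z(u))$. This is why the deformed Frobenius determinant [H, Lemma 1] never arises.

Writing the coefficients of $D_d$ as ratios of Vandermonde determinants goes back, in the trigonometric case, to [M, VI.3]. The elliptic version appears in the proof of [H, Theorem 3], where a normally ordered characteristic polynomial is deduced *from* the Main Theorem. Grekov and Zotov [GZ] and Gaiur and Roubtsov [GR] develop such determinants further. In [GZ], the spectral parameter is shifted by the centre of mass to make the columns commute, a device close to (3). These determinants are normally ordered, or have commuting rows or columns, by construction. The step added here is the direct proof that the ordered product (4) behaves in the same way.

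### 5.2. Commutativity

Ruijsenaars reduces $[D_d,D_e]=0$ to a theta function identity for sums over subsets [R, Theorem A.2]. A concise proof of that identity, by residues and induction, is given in [GR, Theorem 3.1]. That route is also short, and it could follow our proof of (9). Our route keeps Baxter's explanation of the commutativity, namely that conjugate matrices have equal traces, and it computes no coefficient of $D_dD_e$.

The transfer matrix proofs in [H] and [FV] construct the fused R-matrix for generic $u-v$ from the Yang–Baxter equation. We can avoid this because (9) is proved first. Once the spectral parameter is known to enter only through a scalar, a single value of $u-v$ suffices. At $u-v=(d-e)\hbar$ the exchange operator has the one-line form (7).

Several ingredients of Section 3 have earlier sources.

- Felder and Pasquier [FP] realized Belavin's R-matrix on shifted spaces of theta functions, by restricting the operator of Shibukawa and Ueno [SU]. Shibukawa [S] constructed intertwining vectors and factorized L-operators in that setting. Our reading of (2) as an evaluation rule follows this viewpoint.
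- Formula (7) has the shape of the shuffle products of Feigin and Odesskii [OF]. See [K] for their relation to the Shibukawa–Ueno operator.
- The action of $sl_2$ on $\wedge(\mathbf C^n\otimes\mathbf C^2)$ is skew Howe duality. It is used to describe R-matrices of exterior powers in [CKL] and [DF].

## Appendix. Proof of Lemma 1

The first condition defining $\Theta_s$ gives a Fourier expansion $f(y)=\sum_{\mu\in\frac n2+\mathbf Z}a_\mu\mathbf e(\mu y)$. The second makes $a_{\mu+n}$ a prescribed nonzero multiple of $a_\mu$. Hence $\dim\Theta_s\le n$. Replacing $\mu$ by $\mu+n$ in the series for $\theta_j$ shows that $\theta_j(y-s/n)\in\Theta_s$. These $n$ functions have disjoint Fourier supports, so they form a basis.

Now fix generic $y_2,\dots,y_n$. As functions of $y_1$, both $\det\Phi(y)$ and $\theta(\sum_k y_k)\prod_{j<k}\theta(y_k-y_j)$ lie in $\Theta_0$, so their ratio is elliptic. The determinant vanishes at $y_1=y_2,\dots,y_n$. The ratio thus has at most one simple pole modulo $\Lambda$, and is therefore independent of $y_1$. It is symmetric in $y_1,\dots,y_n$, so it is a constant $C$. Since the $\theta_j$ are linearly independent, $C\ne0$. ∎
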